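\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\dT}{d_{\mathcal{T}}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\title{A short proof of the invariance principles for weakly biased
and edge-reinforced random walks on critical trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{And}, Andriopoulos obtained a Brownian motion in a Gaussian
potential on the continuum random tree as the scaling limit of a weakly
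biased random walk on the range of a critical branching random walk. His
proof rests on a general limit theorem for processes associated with
resistance forms. We give a direct proof. On a tree, the Poisson equation
has an explicit solution, and the discrete solution is a Riemann sum for
the continuous one. The generators therefore converge, and so do the
processes.

The argument needs no exponential moment of the offspring distribution. It
also gives the second main result of \cite{And}, the scaling limit of the
edge-reinforced random walk on a large critical Galton--Watson tree.
\end{abstract}

\section{Introduction}

A critical Galton--Watson tree with finite variance, conditioned to be large
and suitably rescaled, converges to Aldous' continuum random tree (CRT)
\cite{Ald}. Croydon \cite{Cro08} proved that the simple random walk on it
converges to Brownian motion on the CRT. Behind this lies a principle that,
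on the line, is due to Stone \cite{Sto}: a process that does not jump over
points depends continuously on its scale and its speed measure. Athreya,
L\"ohr and Winter \cite{ALW} established the principle on trees, and Croydon
\cite{Cro18} on spaces with a resistance metric (see \cite{Nod} for local
times and \cite{Ois} for rates). Both proofs embed the state spaces in a
common metric space, verify Aldous' tightness criterion, and show that
subsequential limits are Markov. They then identify the limit through the
Green kernel of the process killed at a point.

Andriopoulos \cite{And} applied this theory to a biased random walk on a
branching random walk and to the edge-reinforced random walk (ERRW). He
shows that the trees, with metric and measure distorted by the environment,
converge in a spatial Gromov--Hausdorff-vague topology, and then invokes
\cite{Cro18}. Andriopoulos and Archer \cite{AA} later extended the result on
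the ERRW to stable trees and more general weights. They simplified the
description of its environment, but still conclude by \cite{Cro18}.

Our purpose is to prove both results without that theory. We borrow from
\cite{ALW,Cro18} the idea that the killed Green kernel is the object to pass
to the limit, but we use it differently. For each function in the domain of
the limiting generator, it produces a nearby function on the discrete tree
on which the discrete generator can be computed exactly. The classical
Trotter--Kurtz theorem then gives convergence in path space, directly for
the discrete-time walk. There is no Gromov--Hausdorff topology, no exit time
estimate and no subsequential limit to identify.

We now describe the first model. Let $(\T,\dT,\rho)$ be the CRT, coded by a
normalized Brownian excursion $\ex$, with mass measure $\mu$ (see Section
\ref{prelim}). Given $\T$, let $\phi:\T\to\R^d$ be the continuous centred
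Gaussian process with
\[
\mathrm{Cov}(\phi(x),\phi(y))=\dT(\rho,x\wedge y)\,I,
\]
where $x\wedge y$ is the most recent common ancestor of $x$ and $y$.

Let $T_n$ be a Galton--Watson tree conditioned to have $n$ vertices. Its
offspring distribution is aperiodic, with mean $1$ and variance
$\sigma^2\in(0,\infty)$. Let $Y$ be a centred random vector in $\R^d$ with
non-degenerate covariance and
\[
\mathbf{P}(|Y|\ge y)=o(y^{-4}).
\]
Attach independent copies of $Y$ to the edges of $T_n$, and let $\phi_n(v)$
be their sum along the path from the root to $v$. Write
$\mathrm{Cov}(Y)=\Sigma_Y\Sigma_Y^{\top}$ with $\Sigma_Y$ lower triangular,
and put
\[
\sigma_T:=2/\sigma,\qquad \Sigma_\phi:=\sqrt{\sigma_T}\,\Sigma_Y,\qquad
\Phi:=\Sigma_\phi\phi .
\]
A superscript $(1)$ denotes the first coordinate, so that
$\Phi^{(1)}=(\Sigma_\phi)_{11}\phi^{(1)}$. Fix $\beta>1$. The weakly biased
walk $(X^n_k)_{k\ge0}$ starts at the root of $T_n$ and steps from $u$ to a
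neighbour $v$ with probability proportional to
\begin{equation}\label{bias}
c_n(u,v):=\beta^{\,n^{-1/4}\max\{\phi_n^{(1)}(u),\,\phi_n^{(1)}(v)\}}.
\end{equation}
If $Y$ has a continuous law, then $\phi_n$ is almost surely injective, and
$\phi_n(X^n)$ is the walk with bias $\beta^{n^{-1/4}}$ on the range of the
branching random walk.

\begin{theorem}[cf.\ {\cite[Theorems 1.1 and 6.6]{And}}]\label{main1}
Given $(\T,\phi)$, let $X$ be the Brownian motion on $\T$ in the potential
$V=-(\log\beta)\,\Phi^{(1)}$ (Definition \ref{bm}), started at $\rho$. Under
the annealed laws,
\[
\Big(n^{-1/4}\phi_n\big(X^n_{\lfloor n^{3/2}t\rfloor}\big)\Big)_{t\ge0}
\xrightarrow{(d)}\Big(\Sigma_\phi\,\phi\big(X_{t/\sigma_T}\big)\Big)_{t\ge0}
\qquad\text{in } D(\R_+,\R^d).
\]
\end{theorem}

The second model is the ERRW $(Z^n_k)_{k\ge0}$ on $T_n$, started at the
root. Each edge has initial weight $\sqrt n/2$, which grows by $1$ at each
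crossing, and the walk chooses among the incident edges in proportion to
their current weights.

\begin{theorem}[cf.\ {\cite[Theorems 1.2 and 6.10]{And}}]\label{main2}
Take $d=1$. Given $(\T,\phi)$, let $Z$ be the Brownian motion on $\T$ in the
potential $V=2\big(\sqrt{2\sigma_T}\,\phi+\sigma_T\dT(\rho,\cdot)\big)$,
started at $\rho$. Let $\iota_n$ and $\iota$ be the isometric embeddings
\eqref{kur} of $(T_n,n^{-1/2}d_{T_n})$ and $(\T,\sigma_T\dT)$ into $C[0,1]$.
Under the annealed laws,
\[
\Big(\iota_n\big(Z^n_{\lfloor n^{3/2}t\rfloor}\big)\Big)_{t\ge0}
\xrightarrow{(d)}\big(\iota(Z_{t/\sigma_T})\big)_{t\ge0}
\qquad\text{in } D(\R_+,C[0,1]).
\]
The same holds when $d_{T_n}$ and $\dT$ are replaced by the resistance
metrics given by \eqref{errwc} and \eqref{rnu}.
\end{theorem}

These statements correct two details in the description of the limits in
\cite{And}: the speed measure carries the density $e^{-V}$, and $\sigma_T$
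enters the potential of the ERRW. The remarks in Section \ref{examples}
explain both.

The proof of Theorem \ref{main1} quotes three results. The first is the
existence of Brownian motion on a compact real tree, which is needed to
state the theorem. The second is the convergence of discrete snakes
\cite{JM,Mar}, which concerns only the environment. Both are also inputs of
\cite{And}. The third is the Trotter--Kurtz theorem. We use no result of
\cite{And}, and no limit theorem for walks on trees or resistance spaces. We
do not revisit the one-dimensional examples of \cite{And}.

Section \ref{prelim} defines the limiting process. We solve its Poisson
equation in Section \ref{semi}, and the discrete one in Section \ref{disc}.
Section \ref{setup} compares the two solutions and derives an invariance
principle for deterministic trees. Theorems \ref{main1} and \ref{main2} are
deduced from it in Section \ref{examples}.

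\section{Preliminaries}\label{prelim}

Until Section \ref{examples}, $\ex:[0,1]\to[0,\infty)$ is any continuous
function, not identically zero, with $\ex(0)=\ex(1)=0$. The quotient of
$[0,1]$ by the pseudo-metric $\ex(s)+\ex(t)-2\min_{[s,t]}\ex$ is a compact
real tree $(\T,\dT)$, see \cite{LG}. Let $p:[0,1]\to\T$ be the projection,
which is continuous and onto. Put $\rho:=p(0)$, and let $\mu$ be the image
of Lebesgue measure under $p$; it has full support. With
$|x|:=\dT(\rho,x)$,
\begin{equation}\label{meet}
\dT(x,y)=|x|+|y|-2|x\wedge y|,\qquad |p(s)\wedge p(t)|=\min_{[s,t]}\ex .
\end{equation}
For $h\ge0$, let $x[h]$ be the ancestor of $x$ at height $\min\{h,|x|\}$.

A potential is a function $V\in C(\T)$. With $\lambda$ the length measure
and $[[x,y]]$ the arc from $x$ to $y$, the associated resistance metric and
speed measure are
\begin{equation}\label{rnu}
r(x,y):=\int_{[[x,y]]}e^{V}\,d\lambda,\qquad \nu(dx):=e^{-V(x)}\mu(dx).
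\end{equation}
Then $(\T,r)$ is again a compact real tree, and $r$ is bi-Lipschitz
equivalent to $\dT$. Put
\begin{equation}\label{green}
g(x,y):=r(\rho,x\wedge y)=\int_0^{|x\wedge y|}e^{V(x[h])}\,dh,\qquad
Gf(x):=2\int_\T g(x,y)f(y)\,\nu(dy).
\end{equation}
Since $2g(x,y)=r(\rho,x)+r(\rho,y)-r(x,y)$, the kernel $g$ is continuous.
Hence $G$ maps bounded Borel functions to continuous functions.

\begin{definition}[Brownian motion in a potential]\label{bm}
The Brownian motion on $\T$ in the potential $V$ is the $\nu$-Brownian
motion $X$ on $(\T,r)$ of \cite{AEW}. It is a conservative,
$\nu$-symmetric strong Markov process with continuous paths. If $\tau$ is
its hitting time of $\rho$, then, for all $x\in\T$ and all bounded Borel $f$
\cite[Proposition 1.9]{AEW},
\begin{equation}\label{occ}
\E_x\int_0^\tau f(X_t)\,dt=Gf(x).
\end{equation}
\end{definition}

No other property of $X$ is used. We write $\|\cdot\|$ for the supremum norm
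and $\nu(f)$ for $\int f\,d\nu$.

\section{Semigroup considerations}\label{semi}

We use the following case of \cite[Theorem 1.6.5 and Theorem 4.2.12]{EK}.

\begin{theorem}[Trotter--Kurtz]\label{TK}
Let $X$ be a Feller process on a compact metric space $E$, started at
$\rho$, with generator $(A,\mathcal D(A))$ on $C(E)$. Let $X^n$ be a Markov
chain on a finite set $E_n$ with transition matrix $P_n$. Let
$\eta_n:E_n\to E$ satisfy $\eta_n(X^n_0)=\rho$, and let $\theta_n\to\infty$.
Suppose that for every $F\in\mathcal D(A)$ there are $F_n:E_n\to\R$ with
\[
\|F_n-F\circ\eta_n\|\to0,\qquad \|\theta_n(P_n-I)F_n-(AF)\circ\eta_n\|\to0 .
\]
Then $(\eta_n(X^n_{\lfloor\theta_nt\rfloor}))_{t\ge0}$ converges in
distribution to $X$ in $D(\R_+,E)$.
\end{theorem}

\begin{lemma}[continuous Poisson equation]\label{cont}
The process of Definition \ref{bm} is Feller, and every $F$ in the domain of
its generator $A$ satisfies
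\[
F=F(\rho)-G(AF),\qquad \nu(AF)=0 .
\]
\end{lemma}

\begin{proof}
For $q>0$, let $U_qf(x):=\E_x\int_0^\infty e^{-qt}f(X_t)\,dt$. Fix
$f\in C(\T)$ and put $F=U_qf$. By the resolvent equation,
$F=U_s(f+(s-q)F)$ for every $s>0$. The strong Markov property at $\tau$
gives
\[
F(x)=\E_x\int_0^\tau e^{-st}\big(f+(s-q)F\big)(X_t)\,dt
+\E_x[e^{-s\tau}]\,F(\rho).
\]
Since $\E_x\tau=G1(x)<\infty$, we may let $s\downarrow0$, and \eqref{occ}
yields
\begin{equation}\label{res}
F=F(\rho)+G(f-qF).
\end{equation}
In particular $U_q$ maps $C(\T)$ into itself, with a range that does not
depend on $q$. By path continuity, $qU_qf\to f$ boundedly and pointwise as
$q\to\infty$. So no non-zero signed measure annihilates the range, which is
therefore dense. By the Hille--Yosida theorem, $(U_q)$ is the resolvent of a
strongly continuous contraction semigroup on $C(\T)$. By uniqueness of
Laplace transforms, this is the semigroup of $X$.

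Every $F\in\mathcal D(A)$ is thus of the form $U_qf$, with $AF=qF-f$. The
first identity is then \eqref{res}. The second holds because $\nu$ is
invariant, so that $q\nu(F)=\nu(f)$.
\end{proof}

\section{Random walk on weighted plane trees}\label{disc}

Let $T_n$ be a plane tree with $n\ge2$ vertices, root $\rho_n$, and
conductances $c_n(u,v)=c_n(v,u)>0$ on its edges. We write $|v|$ for the
height of $v$, $\pa v$ for its parent, and $w\preceq v$ if $w$ lies on the
path from $\rho_n$ to $v$. The walk $X^n$ starts at $\rho_n$ and has
transition probabilities
\[
P_n(u,v):=\frac{c_n(u,v)}{c_n(u)}\quad(v\sim u),\qquad
c_n(u):=\sum_{v\sim u}c_n(u,v).
\]
Given a length scale $a_n>0$, the analogues of $\nu$, $g$ and $G$ are
\[
\nu_n(v):=\frac{c_n(v)}{2n},\qquad
g_n(u,v):=\frac1{a_n}\sum_{\rho_n\prec w\preceq u\wedge v}
\frac1{c_n(\pa w,w)},\qquad
G_nf(u):=2\sum_v g_n(u,v)f(v)\nu_n(v).
\]

\begin{lemma}[discrete Poisson equation]\label{poisson}
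If $\nu_n(f)=0$, then $na_n(P_n-I)G_nf=-f$.
\end{lemma}

\begin{proof}
Put $F:=na_nG_nf$ and $S(w):=\sum_{v\succeq w}f(v)c_n(v)$. For
$w\ne\rho_n$, the difference $g_n(w,v)-g_n(\pa w,v)$ equals
$1/(a_nc_n(\pa w,w))$ if $v\succeq w$, and vanishes otherwise. Hence
$c_n(\pa w,w)(F(w)-F(\pa w))=S(w)$. Summing over the edges at $u$,
\[
c_n(u)\,(P_n-I)F(u)=\sum_{w:\,\pa w=u}S(w)-S(u)=-f(u)c_n(u).
\]
At the root there is no parent edge, but the formula remains true because
$S(\rho_n)=0$.
\end{proof}

Let $N:=2(n-1)$, and let $\rho_n=u_0,u_1,\dots,u_N=\rho_n$ be the contour
sequence of $T_n$, which goes around the tree from left to right. The pairs
$(u_i,u_{i+1})$, $i<N$, list each oriented edge exactly once, and
\begin{equation}\label{contour}
\nu_n=\frac1{2n}\sum_{i<N}c_n(u_i,u_{i+1})\,\delta_{u_i},\qquad
|u_i\wedge u_j|=\min_{i\le k\le j}|u_k|\quad(i\le j).
\end{equation}

\section{Main assumption and invariance principle}\label{setup}

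In this section the weighted trees $(T_n,c_n)$, the function $\ex$ and the
potential $V\in C(\T)$ are deterministic.

\begin{assum}\label{ass}
As $n\to\infty$, we have $a_n\to\infty$ and
\[
\max_{i\le N}\Big|\frac{|u_i|}{a_n}-\ex(i/N)\Big|\to0,\qquad
\max_{i<N}\big|\log c_n(u_i,u_{i+1})+V(p(i/N))\big|\to0 .
\]
\end{assum}

Define $\eta_n:T_n\to\T$ by $\eta_n(v):=p(i/N)$, where $i$ is the first
index with $u_i=v$. Note that $\eta_n(\rho_n)=\rho$.

\begin{lemma}[Riemann sums]\label{riemann}
Under Assumption \ref{ass},
\begin{equation}\label{kernel}
\max_{u,v\in T_n}|g_n(u,v)-g(\eta_nu,\eta_nv)|\to0 .
\end{equation}
Moreover, $\nu_n(f\circ\eta_n)\to\nu(f)$ and
$\|G_n(f\circ\eta_n)-(Gf)\circ\eta_n\|\to0$ for every $f\in C(\T)$.
\end{lemma}

\begin{proof}
Each $o(1)$ below is uniform in all variables. By \eqref{meet},
\eqref{contour} and the uniform continuity of $\ex$, there are
$\varepsilon_n\to0$ such that
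\begin{equation}\label{dist}
\Big|\frac{|u_i\wedge u_j|}{a_n}-|p(i/N)\wedge p(j/N)|\Big|\le\varepsilon_n
\qquad\text{for all } i,j\le N .
\end{equation}
If $u_i=u_j$, this and \eqref{meet} give
$\dT(p(i/N),p(j/N))\le4\varepsilon_n$. As $V$ is uniformly continuous, it
follows that
\begin{equation}\label{near}
\dT(\eta_nu_i,p(i/N))=o(1),\qquad
\log c_n(u,v)=-V(\eta_nu)+o(1)\quad(u\sim v).
\end{equation}

Fix $u,v\in T_n$ and put $x:=\eta_nu$. For $0<h\le|u\wedge v|/a_n$, let
$w_h$ be the ancestor of $u$ at height $\lceil a_nh\rceil$, and put
$z:=\eta_nw_h$. By \eqref{dist}, both $|z|$ and $|z\wedge x|$ are within
$\varepsilon_n+1/a_n$ of $h$. Going from $z$ to $x[h]$ through $z\wedge x$,
\[
\dT(z,x[h])\le\big(|z|-|z\wedge x|\big)+\big||z\wedge x|-h\big|=o(1).
\]
So $1/c_n(\pa{w_h},w_h)=e^{V(x[h])}+o(1)$ by \eqref{near}. The numbers
$|u\wedge v|/a_n$ are bounded, and by \eqref{dist} they are within
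$\varepsilon_n$ of $|\eta_nu\wedge\eta_nv|$. Therefore
\[
g_n(u,v)=\int_0^{|u\wedge v|/a_n}\frac{dh}{c_n(\pa{w_h},w_h)}
=\int_0^{|\eta_nu\wedge\eta_nv|}e^{V(x[h])}\,dh+o(1),
\]
which is \eqref{kernel}.

Next let $\kappa\in C(\T\times\T)$. By \eqref{contour}, \eqref{near} and
uniform continuity,
\begin{align*}
\sum_v\kappa(x,\eta_nv)\,\nu_n(v)
&=\frac1N\sum_{i<N}\kappa(x,p(i/N))\,e^{-V(p(i/N))}+o(1)\\
&=\int_\T\kappa(x,y)\,\nu(dy)+o(1).
\end{align*}
The choice $\kappa(x,y)=f(y)$ gives the second claim. The choice
$\kappa(x,y)=2g(x,y)f(y)$ gives the third, in view of \eqref{kernel} and the
boundedness of $\nu_n(1)$.
\end{proof}

\begin{theorem}\label{det}
Suppose that Assumption \ref{ass} holds, and let $X$ be the Brownian motion
on $\T$ in the potential $V$, started at $\rho$. Let $(M,d_M)$ be a
separable metric space, let $\psi:\T\to M$ be continuous, and let
$\psi_n:T_n\to M$ satisfy $\max_vd_M(\psi_n(v),\psi(\eta_nv))\to0$. Then
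\[
\big(\psi_n(X^n_{\lfloor na_nt\rfloor})\big)_{t\ge0}\xrightarrow{(d)}
\big(\psi(X_t)\big)_{t\ge0}\qquad\text{in } D(\R_+,M).
\]
\end{theorem}

\begin{proof}
Let $F\in\mathcal D(A)$ and $f:=AF$. Define
\[
\bar f_n:=\frac{\nu_n(f\circ\eta_n)}{\nu_n(1)},\qquad
F_n:=F(\rho)-G_n\big(f\circ\eta_n-\bar f_n\big).
\]
By Lemmas \ref{riemann} and \ref{cont}, $\bar f_n\to\nu(f)/\nu(1)=0$. The
same two lemmas show that $\|G_n1\|$ is bounded and that, uniformly on
$T_n$,
\[
F_n=(F(\rho)-Gf)\circ\eta_n+o(1)=F\circ\eta_n+o(1).
\]
By Lemma \ref{poisson},
\[
na_n(P_n-I)F_n=(AF)\circ\eta_n-\bar f_n .
\]
Theorem \ref{TK} now shows that $\eta_n(X^n_{\lfloor na_n\cdot\rfloor})$
converges in distribution to $X$. Composition with $\psi$ is continuous on
path space, and replacing $\psi\circ\eta_n$ by $\psi_n$ moves every path by
a uniformly vanishing amount.
\end{proof}

\section{Examples}\label{examples}

From now on $T_n$ is the conditioned Galton--Watson tree, $\ex$ is a
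normalized Brownian excursion, and $a_n:=\sigma_T\sqrt n$. Let $C_n$ and
$R_n$ be the piecewise linear functions on $[0,1]$ with $C_n(i/N)=|u_i|$ and
$R_n(i/N)=\phi_n(u_i)$.

\begin{theorem}[Janson--Marckert \cite{JM}, Marzouk \cite{Mar}]\label{snake}
Under the hypotheses of the introduction,
\[
\big(a_n^{-1}C_n,\ n^{-1/4}R_n\big)\xrightarrow{(d)}(\ex,\ \Phi\circ p)
\qquad\text{in } C([0,1],\R\times\R^d).
\]
\end{theorem}

For $d=1$ this is the finite variance case of \cite[Theorem 1]{Mar}; the
paper \cite{JM} assumes an exponential moment. For general $d$, tightness
follows coordinate by coordinate. To identify the marginals at times
$t_1,\dots,t_k$, assume that $C_n/a_n\to\ex$ almost surely and condition on
the trees. Group the edges according to which of the paths from the root to
$u_{\lfloor Nt_1\rfloor},\dots,u_{\lfloor Nt_k\rfloor}$ contain them,
discarding those on no path. By \eqref{contour}, the group sizes divided by
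$a_n$ converge to the corresponding lengths in $\T$. The central limit
theorem then applies independently to each group.

\subsection{Weakly biased walk on a branching random walk}

\begin{proof}[Proof of Theorem \ref{main1}]
The pair $(C_n,R_n)$ determines $(T_n,\phi_n)$. By Skorohod's representation
theorem, we may assume that the convergence in Theorem \ref{snake} is almost
sure. By \eqref{bias}, uniformly in $i$,
\[
\log c_n(u_i,u_{i+1})
=\frac{\log\beta}{n^{1/4}}
\max\Big\{R_n^{(1)}\big(\tfrac iN\big),R_n^{(1)}\big(\tfrac{i+1}N\big)\Big\}
=(\log\beta)\,\Phi^{(1)}(p(i/N))+o(1).
\]
So Assumption \ref{ass} holds almost surely with
$V=-(\log\beta)\Phi^{(1)}$. Apply Theorem \ref{det} with
$\psi_n=n^{-1/4}\phi_n$ and $\psi=\Phi$. Since $na_n=\sigma_Tn^{3/2}$,
replacing $t$ by $t/\sigma_T$ gives the stated convergence for the quenched
laws, almost surely. Bounded convergence gives it for the annealed laws.
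\end{proof}

\begin{remark}
In \cite[Theorem 6.5]{And} the speed measure is described as the image of
Lebesgue measure under the projection associated with a distorted excursion.
That excursion identifies the same points of $[0,1]$ as $\ex$ does, so read
literally this measure is $\mu$. By Lemma \ref{riemann}, however, the
stationary measures converge to $\nu=e^{-V}\mu$, as they do (up to a
constant) in the one-dimensional example of \cite{And}.

The two choices give different annealed laws, so the density cannot be
omitted. Indeed, \eqref{res} holds with either speed measure
$m\in\{\mu,\nu\}$. It shows that $qU_qf$ is within $O(q)$ of a constant.
Since $m(qU_qf)=m(f)$, we get $qU_qf(\rho)\to m(f)/m(1)$ as $q\downarrow0$.
Take $f=\tanh\Phi^{(1)}$. The annealed mean of
$q\int_0^\infty e^{-qt}\tanh\Phi^{(1)}(X_t)\,dt$ then tends to
$\E[m(f)/m(1)]$. But $\nu(f)/\nu(1)>\mu(f)$ almost surely, because $f$ and
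$e^{-V}$ are strictly increasing functions of the non-constant continuous
function $\Phi^{(1)}$.
\end{remark}

\subsection{Edge-reinforced walk on a critical tree}

As in \cite{AA}, we start from Pemantle's description \cite{Pem} of the ERRW
on a tree. Put $b:=\sqrt n/4$. When the walk first reaches $u\neq\rho_n$,
the parent edge has weight $2b+1$ and the other edges at $u$ have weight
$2b$. After leaving $u$ along an edge, the walk can return only along that
edge, whose weight has then grown by $2$. Thus the walk can be generated by
independent P\'olya urns, one at each vertex. The draws at $u$ are
conditionally i.i.d.\ given a Dirichlet$(b+\frac12,b,\dots,b)$ vector, with
the first entry omitted at the root.

Equivalently, given $T_n$, take independent variables
$\gamma_v\sim\Gamma(b,1)$ and $\tilde\gamma_v\sim\Gamma(b+\frac12,1)$ for
$v\ne\rho_n$. Then $Z^n$ has the annealed law of the chain that moves from
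$u$ to a child $v$ with weight $\gamma_v$, and to $\pa u$ with weight
$\tilde\gamma_u$. This is the walk of Section \ref{disc} with conductances
\begin{equation}\label{errwc}
c_n(\pa v,v):=\frac{\gamma_v}{b}\,e^{-W_n(\pa v)}
=\frac{\tilde\gamma_v}{b}\,e^{-W_n(v)},\qquad
W_n(v):=\sum_{\rho_n\prec w\preceq v}\log\frac{\tilde\gamma_w}{\gamma_w}.
\end{equation}

The step distribution of $W_n$ depends on $n$, so Theorem \ref{snake} does
not apply at once. We reduce to Gaussian steps by a standard device, the
synchronous coupling of two Langevin diffusions. Below, $\|\cdot\|_q$ is the
$L^q$ norm.

\begin{lemma}\label{couple}
A variable $\gamma\sim\Gamma(b,1)$ can be coupled with a standard normal
variable $\xi$ so that $\|\log(\gamma/b)-b^{-1/2}\xi\|_6=O(1/b)$ as
$b\to\infty$.
\end{lemma}

\begin{proof}
The density of $\log(\gamma/b)$ is proportional to $\exp(b(x-e^x))$. Its law
and the law $N(0,1/b)$ are therefore stationary for the non-explosive
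diffusions
\[
dL_t=(1-e^{L_t})\,dt+\sqrt{2/b}\,dB_t,\qquad dJ_t=-J_t\,dt+\sqrt{2/b}\,dB_t,
\]
respectively. Start each in its stationary law, and drive both by the same
Brownian motion. Then
\[
L_t-J_t=e^{-t}(L_0-J_0)-\int_0^te^{s-t}\big(e^{L_s}-1-L_s\big)\,ds .
\]
Put $y:=e^{L_0}$, which has the law of $\gamma/b$. By stationarity and the
inequality $0\le y-1-\log y\le(y-1)^2/y$,
\[
\limsup_{t\to\infty}\|L_t-J_t\|_6\le\|y-1-\log y\|_6
\le\|y-1\|_{24}^2\,\|1/y\|_{12}=O(1/b).
\]
Here $\|y-1\|_{24}=O(b^{-1/2})$ because each cumulant of $\gamma$ is $O(b)$,
and $\E y^{-12}=\prod_{k=1}^{12}b/(b-k)$ for $b>12$. For large $t$, the pair
$(be^{L_t},\sqrt b\,J_t)$ is the required coupling.
\end{proof}

Let $\Lambda_n$ be the piecewise linear function on $[0,1]$ with
$\Lambda_n(i/N)=-\log c_n(u_i,u_{i+1})$, where $u_{N+1}:=u_1$.

\begin{lemma}\label{pot}
With $V$ as in Theorem \ref{main2},
$(a_n^{-1}C_n,\Lambda_n)\xrightarrow{(d)}(\ex,V\circ p)$ in $C([0,1],\R^2)$.
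\end{lemma}

\begin{proof}
Apply Lemma \ref{couple} independently to each $\gamma_w$ and
$\tilde\gamma_w$. This gives
\[
\log(\tilde\gamma_w/\gamma_w)=m_n+s_nY_w+\zeta_w .
\]
Here the pairs $(Y_w,\zeta_w)$ are i.i.d.\ given $T_n$, $Y_w$ is standard
normal, and $\zeta_w$ is centred with $\|\zeta_w\|_6=O(n^{-1/2})$. Since
$(\log\Gamma)''(b)\sim1/b$, the constants satisfy
\[
m_n=(\log\Gamma)'(b+\tfrac12)-(\log\Gamma)'(b)\sim\frac2{\sqrt n},\qquad
s_n^2=\frac1b+\frac1{b+1/2}\sim\frac8{\sqrt n}.
\]
A sum of $k$ of the $\zeta_w$ has sixth moment $O(k^3n^{-3})$. Summing over
the $n$ vertices,
\[
\E\Big[\max_v\Big|\sum_{\rho_n\prec w\preceq v}\zeta_w\Big|^6\,\Big|\,T_n\Big]
=O\big(n^{-2}\|C_n\|^3\big).
\]
This tends to $0$ in probability, because $\|C_n\|/\sqrt n$ is tight.
Similarly, $\log(\gamma_v/b)$ and $\log(\tilde\gamma_v/b)$ have sixth
moments $O(b^{-3})=O(n^{-3/2})$ by Lemma \ref{couple}, so they tend to $0$
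in probability, uniformly in $v$. Let $R_n$ be built from the steps $Y_w$.
Then \eqref{errwc} gives
\[
\|\Lambda_n-m_nC_n-s_nR_n\|\to0\qquad\text{in probability}.
\]
By Theorem \ref{snake}, $m_nC_n+s_nR_n$ converges, jointly with $C_n/a_n$,
to $2\sigma_T\ex+\sqrt{8\sigma_T}\,\phi\circ p=V\circ p$.
\end{proof}

It remains to specify the embeddings. Let $r_n(u,v)$ be the sum of $1/c_n$
over the edges between $u$ and $v$. Let $(\varrho_n,\varrho)$ be either
$(n^{-1/2}d_{T_n},\sigma_T\dT)$ or $(n^{-1/2}r_n,\sigma_Tr)$. We use
Kuratowski's embedding along the contour:
\begin{equation}\label{kur}
\iota(x)(t):=\varrho(x,p(t)),\qquad \iota_n(v)(j/N):=\varrho_n(v,u_j),
\end{equation}
with $\iota_n(v)$ interpolated linearly. By the triangle inequality, both
maps are isometries into $C[0,1]$.

\begin{proof}[Proof of Theorem \ref{main2}]
The pair $(C_n,\Lambda_n)$ determines $(T_n,c_n)$. By Lemma \ref{pot} and
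Skorohod's representation theorem, we may assume that Assumption \ref{ass}
holds almost surely. Uniformly in $u$ and $v$,
\[
\varrho_n(u,v)=\varrho(\eta_nu,\eta_nv)+o(1).
\]
For the graph metric this follows from \eqref{dist}. For the resistance
metric it follows from \eqref{kernel}, since
$r_n(u,v)/a_n=g_n(u,u)+g_n(v,v)-2g_n(u,v)$. Together with \eqref{near} and
the uniform continuity of $p$, it gives
$\max_v\|\iota_n(v)-\iota(\eta_nv)\|\to0$. Apply Theorem \ref{det} with
$\psi_n=\iota_n$ and $\psi=\iota$, replace $t$ by $t/\sigma_T$, and
integrate over the environment.
\end{proof}

\begin{remark}
In \cite{And} the potential is written $2(\sqrt2\,\phi+\dT(\rho,\cdot))$.
This agrees with ours once the distance to the root and the covariance of
$\phi$ are both computed in the metric $\sigma_T\dT$, which is the limit of
$n^{-1/2}d_{T_n}$. On the line, a drifted Gaussian potential for the ERRW
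was found earlier by Lupu, Sabot and Tarr\`es \cite{LST}.
\end{remark}

\end{document}
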